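\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsfonts}

\newcommand\bC{{\mathbb C}}
\newcommand\bP{{\mathbb P}}
\newcommand\bQ{{\mathbb Q}}
\newcommand\bR{{\mathbb R}}
\newcommand\bZ{{\mathbb Z}}
\newcommand\cO{{\mathcal O}}
\newcommand\cI{{\mathcal I}}
\newcommand\cL{{\mathcal L}}
\newcommand\Sing{\operatorname{Sing}}
\newcommand\Exc{\operatorname{Exc}}
\newcommand\ord{\operatorname{ord}}
\newcommand\Pic{\operatorname{Pic}}
\newcommand\Bl{\operatorname{Bl}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\title[Non-existence of minimal resolutions]{Non-existence of minimal resolutions in dimension at least four}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
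We show that in every dimension at least four there is a terminal
projective variety with no resolution minimizing all Betti numbers.
This disproves a conjecture of H.-K. Chen. In dimension four, a single
explicit hypersurface singularity is enough.
\end{abstract}

\maketitle

\section{Introduction}

A singular surface has a smallest resolution, through which all the
others factor. Flops show that this is no longer true for threefolds.
One can still ask for a resolution whose topology is as small as
possible, and in dimension three the explicit minimal model program
provides one.

We work over $\bC$. A {\it resolution} of a projective variety $X$ is a
birational morphism $W\to X$ from a smooth projective variety. We call
it {\it strict} if it is an isomorphism over the smooth locus of $X$.
Using the classification of threefold divisorial contractions,
H.-K. Chen proved the following in \cite{HKC}.

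\begin{thm}\label{three}
Let $X$ be a projective threefold and let $W\to X$ be a resolution with
the smallest Picard number. Then $b_i(W)\le b_i(W')$ for all $i$ and all
resolutions $W'\to X$.
\end{thm}

In higher dimensions the Picard number is too coarse, because a flip
between smooth varieties preserves it while lowering other Betti
numbers. For this reason, the following notion is proposed in the last
section of \cite{HKC}.

\begin{defn}
A resolution $W\to X$ is {\it B-minimal} if $b_i(W)\le b_i(W')$ for all
$i$ and all resolutions $W'\to X$.
\end{defn}

It is conjectured there that every projective variety has a B-minimal
resolution. We show that this holds only in dimension at most three.

\begin{thm}[Main Theorem]
For every $n\ge4$ there is a projective $n$-fold with isolated terminal
singularities which has no B-minimal resolution. More precisely:
\begin{enumerate}
\item The origin of the hypersurface
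$$x^2+x(y_1^2+y_2^2+y_3^2)+u(y_1^3+y_2^3+y_3^3+u^3)+y_1^6=0
\eqno(\ast)$$
in $\bC^5$ is an isolated terminal singularity. Let $X$ be any
projective fourfold whose only singular point is analytically
isomorphic to it. Then $X$ has strict resolutions $W_1,W_2$ such that
every resolution $W$ satisfies
$$b_2(W)>b_2(W_1)\quad\text{or}\quad b_4(W)>b_4(W_2).$$

\item For all $n\ge4$ and $N\ge1$ there is a normal projective $n$-fold
$X$ with resolutions $W_1,W_2$ such that every resolution $W$ satisfies
$$b_2(W)\ge b_2(W_1)+N\quad\text{or}\quad b_3(W)\ge b_3(W_2)+N.$$
Moreover, one can impose either one of the following conditions:
\begin{enumerate}
\item $X$ has only ordinary double points, $K_X$ is ample, and every
smooth projective variety birational to $X$ is a resolution of $X$;
\item $X$ has only one singular point, and $W_1,W_2$ are strict.
\end{enumerate}
\end{enumerate}
\end{thm}

Thus the conjecture remains false if one admits only strict resolutions,
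or if one allows an error bounded in terms of the dimension. We also
show that a terminal fourfold can have arbitrarily many minimal vectors
of Betti numbers (Corollary \ref{many}).

The examples come from a property of ordinary double points, which we
call {\it nodes}. In dimension $n\ge 4$, any number of nodes lying on a
smooth subvariety of dimension $\lceil n/2\rceil$ can be resolved with
one exceptional divisor, by blowing up that subvariety. Compared with
the blowup of the nodes, this lowers $b_2$, but it adds the cohomology
of the center.

The difficulty is to exclude a third resolution which is better than
both. In (2) we do this with a map to an abelian variety. In (1) the
nodes appear only after a weighted blowup $Y\to X$, and a resolution of
$X$ need not dominate $Y$. We choose the equation so that the
exceptional divisor of $Y\to X$ has discrepancy $1$ and is birational to
a smooth cubic threefold. The first property makes it appear on every
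resolution. The second forces the minimal model program of a resolution
with two exceptional divisors to pass through $Y$.

Some of the ingredients are known. The blowup of a four dimensional node
along a smooth surface occurs in the classification of Andreatta and
Wi\'sniewski \cite{AW}. Discrepancies were used in a similar way to
locate divisors on an unknown resolution in de Fernex's work on the Nash
problem \cite{dF}, and our treatment of $b_3$ is that of Clemens and
Griffiths \cite{CG}. The new points are the examples and the lower
bounds valid for all of their resolutions.

\section{Preliminaries}

\subsection{exceptional divisors}
We use the terminology of \cite{KM} and write $a(G,X)$ for the
discrepancy of a divisor $G$ over $X$. For a resolution $W\to X$, let
$e(W)$ be the number of exceptional prime divisors.

An isolated hypersurface singularity of dimension at least four is
factorial (cf. \cite[XI, 3.14]{SGA}). The blowup of an $n$-dimensional
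node is smooth, and its exceptional divisor is a smooth quadric with
discrepancy $n-2$. In particular, nodes are terminal for $n\ge3$.

\begin{lem}\label{pure}
Let $f:W\to X$ be a projective birational morphism of normal
quasi-projective varieties, with $X$ $\bQ$-factorial.
\begin{enumerate}
\item There is an effective exceptional divisor $D$ such that $-D$ is
$f$-ample. The exceptional locus $\Exc(f)$ is the support of $D$, and it
is a union of fibers of $f$.
\item If $f$ has only one exceptional prime divisor $E$, then $W\to X$
is determined by the valuation $\ord_E$.
\item If $W$ is smooth, then $f^{-1}(P)\subset\Exc(f)$ for every
$P\in\Sing(X)$.
\end{enumerate}
\end{lem}

\begin{proof}
Take $D=f^*f_*H-H$ for an $f$-ample divisor $H$. It is effective by the
negativity lemma, and its support contains every contracted curve. By
Zariski's Main Theorem, $\Exc(f)$ is the union of the positive
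dimensional fibers. This gives (1). In (2), $-E$ is $f$-ample by (1), so
$W=\operatorname{Proj}_X\bigoplus_{m\ge0}f_*\cO_W(-mE)$. Finally, (3)
holds because $f$ is a local isomorphism outside $\Exc(f)$.
\end{proof}

Suppose that $W$ is smooth and $K_W=f^*K_X+\sum a_jF_j$. If $G$ is a
divisor over $X$ whose center on $W$ has codimension $\gamma$, then
$a(G,W)\ge\gamma-1$. Hence
$$a(G,X)\ \ge\ \gamma-1+\sum a_j\ord_G(F_j).\eqno(\dagger)$$

\subsection{Betti numbers}
For a variety $F$, let $q(F)$ be the irregularity of a smooth projective
model of $F$. We write $ib_i(X)=\dim IH^i(X,\bQ)$.

\begin{lem}\label{b23}
Let $X$ be a normal projective variety. The numbers
$$b_2(W)-e(W)\quad\text{and}\quad b_3(W)-2\sum_Fq(F),$$
where $F$ runs over the exceptional prime divisors, do not depend on the
resolution $W\to X$.
\end{lem}

\begin{proof}
By \cite[Theorem 0.1.1]{AKMW}, two resolutions are joined by blowups and
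blowdowns with smooth irreducible centers, in such a way that each
intermediate variety has a projective morphism to one of the two. The
intermediate varieties are therefore resolutions of $X$. Blowing up a
center $Z$ of codimension at least two raises $b_2$ by $1$ and $b_3$ by
$2q(Z)$. It adds one exceptional divisor, whose irregularity is $q(Z)$.
\end{proof}

\begin{lem}\label{b4}
Let $g:W\to Y$ be a resolution of a normal projective fourfold.
\begin{enumerate}
\item If $g$ is an isomorphism outside a finite set $\Sigma\subset Y$,
then
$$b_4(W)=ib_4(Y)+\sum_{y\in\Sigma}b_4(g^{-1}(y)).$$
\item If $\Exc(g)$ is a prime divisor $F$ and $Z=g(F)$ is a surface,
then
$$b_4(W)\ge ib_4(Y)+1+\#\{y\in Y\mid\dim g^{-1}(y)=2\}.$$
\end{enumerate}
\end{lem}

\begin{proof}
We apply the decomposition theorem \cite{BBD}. In (1), $Rg_*\bQ_W$ is
the sum of $IC_Y[-4]$ and a complex supported on $\Sigma$. The stalks of
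$IC_Y[-4]$ vanish in degree $4$, and the formula follows.

In (2), the irreducibility of $F$ implies that all fibers have dimension
at most two, and that only finitely many have dimension two. Hence $g$
is semismall. In this case the decomposition theorem (cf.
\cite[\S4.2]{dCM}) gives
$$H^4(W)\cong IH^4(Y)\oplus IH^2(Z,\cL)\oplus
\bigoplus_{\dim g^{-1}(y)=2}H^4(g^{-1}(y)).$$
Here $\cL$ is the permutation local system on the components of the
general fiber over $Z$. The constant system is a direct summand of
$\cL$, and $IH^2(Z,\bQ)\ne0$ by hard Lefschetz. Each term of the last
sum is also nonzero.
\end{proof}

\subsection{contractions of smooth fourfolds}
In the next two lemmas, $W$ is a smooth projective fourfold and
$g:W\to Z$ is the contraction of a $K_W$-negative extremal ray.

\begin{lem}\label{flip}
If $g$ is small, then its flip $W^+$ is a smooth projective fourfold
with $b_4(W^+)<b_4(W)$.
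\end{lem}

\begin{proof}
By Kawamata's theorem \cite{Ka}, $\Exc(g)$ is a disjoint union of
$r\ge1$ planes with normal bundle $\cO(-1)^{\oplus2}$. The flip is
smooth, and the blowup of $W$ along these planes is the blowup of $W^+$
along $r$ disjoint smooth rational curves. Thus $b_4(W)+r=b_4(W^+)+2r$.
\end{proof}

The following lemma is contained in the known classification of
divisorial contractions (cf. \cite{An,Ta}). We include the short
argument.

\begin{lem}\label{small}
Suppose that $g$ contracts a divisor $E$ with $a(E,Z)<1$. Then $E$ is
birational to $\bP^2\times C$ for some curve $C$.
\end{lem}

\begin{proof}
The variety $Z$ is terminal, hence smooth in codimension two. Since
$a(E,Z)<1$, the center $g(E)$ is not a surface.

\noindent
{\bf Case 1.} $g(E)$ is a curve.\\
By \cite{Ta}, $E$ is a $\bP^2$-bundle or a quadric bundle over a smooth
curve. The statement follows from Tsen's theorem.

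\noindent
{\bf Case 2.} $g(E)$ is a point.\\
Let $L$ be the $g$-ample generator of $\Pic(W)/g^*\Pic(Z)\cong\bZ$. In
this group, write $-K_W=\lambda L$ and $-E=\mu L$ with positive integers
$\lambda,\mu$. Then $a(E,Z)=\lambda/\mu<1$, so $r:=\lambda+\mu\ge3$. By
adjunction, $\omega_E\cong\cO_E(-rL)$.

For $t\ge-1$, relative Kawamata--Viehweg vanishing applies to $tL$ and
to $tL-E$. Therefore $H^i(E,tL)=0$ for $i>0$ and $t\ge-1$. The cubic
polynomial $\chi(t)=\chi(E,tL)$ thus satisfies $\chi(0)=1$ and
$\chi(-1)=0$. Serre duality gives $\chi(-r-t)=-\chi(t)$. Hence
$$\chi(t)=\frac{(t+1)(t+r-1)(2t+r)}{r(r-1)}.$$
In particular $(L|_E)^3=12/(r(r-1))$, so $r=3$ or $4$. Accordingly, the
pair $\big((L|_E)^3,h^0(E,L)\big)$ is $(2,5)$ or $(1,4)$. In both cases
the $\Delta$-genus $3+(L|_E)^3-h^0(E,L)$ is zero, so $L|_E$ is very
ample by \cite{Fu}. Therefore $E$ is an irreducible quadric or $\bP^3$,
and it is rational.
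\end{proof}

\section{resolution of nodes}

In this section $n\ge4$, $d=\lceil n/2\rceil$ and $c=n+1-d$. Thus $c=d$
if $n$ is odd, and $c=d+1$ if $n$ is even.

\begin{lem}\label{one}
Let $Y$ be a projective $n$-fold whose singular points are nodes.
Suppose that they all lie on a smooth irreducible closed subvariety
$S\subset Y$ of dimension $d$. Then $\Bl_SY\to Y$ is a resolution with
exactly one exceptional divisor.
\end{lem}

\begin{proof}
Near a node $p$, embed $Y$ in $\bC^{n+1}$ with coordinates
$s_1,\dots,s_d$, $x_1,\dots,x_c$ so that $S=(x=0)$. The equation of $Y$
has the form
$$\psi=\sum_ia_i(s)x_i+\sum_{i,j}a_{ij}(s,x)x_ix_j,\qquad a_i(0)=0.$$
Its quadratic part $s^TAx+x^TBx$ is nondegenerate. In particular
$A\ne0$.

A chart of the blowup is given by $x=\tau\xi$, with one coordinate of
$\xi$ equal to $1$. There $\Bl_SY$ is defined by
$$\tilde\psi=\sum_ia_i(s)\xi_i+\tau\sum_{i,j}a_{ij}(s,\tau\xi)\xi_i\xi_j.$$
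The fiber over $p$ is $(s=\tau=0)\cong\bP^{c-1}$, and along it
$$d\tilde\psi=(A\xi)^T\,ds+(\xi^TB\xi)\,d\tau.$$
If this vanished at some $\xi$, then $T_pS$ and $(0,\xi)$ would span an
isotropic subspace of dimension $d+1>(n+1)/2$. This is impossible, so
$\Bl_SY$ is smooth over $p$.

Away from the nodes we blow up a smooth irreducible center of
codimension $\lfloor n/2\rfloor\ge2$ in a smooth variety, which gives
one exceptional divisor. The fibers over the nodes have dimension
$c-1\le n-2$, so there is no other.
\end{proof}

\begin{lem}\label{exist}
Let $M$ be a smooth projective $(n+1)$-fold, $S\subset M$ a smooth
irreducible closed subvariety of dimension $d$, and $\Sigma\subset S$ a
finite set. Let $L$ be an ample line bundle such that
$L\otimes\cI_S\cI_\Sigma$ is globally generated, and let $Y\subset M$ be
defined by a general section of this sheaf. Then $Y$ is a variety whose
singular points are nodes, and $\Sigma\subset\Sing(Y)\subset S\subset
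Y$. If $n$ is even, then $\Sing(Y)=\Sigma$.
\end{lem}

\begin{proof}
By Bertini's theorem, $Y$ is smooth outside $S$. We use coordinates as
above. At a point of $\Sigma$, the quadratic part of the equation is a
general form $s^TAx+x^TBx$. It is nondegenerate, since
$\sum_{i\le d}s_ix_i+\sum_{i>d}x_i^2$ is.

On $S\setminus\Sigma$, the singular points of $Y$ are the zeros of the
induced section of the rank $c$ bundle $N_{S/M}^\vee\otimes L$. Our
sections generate this bundle on $S\setminus\Sigma$, so a general one is
transversal to the zero section there. If $c=d+1$, it has no zero. If
$c=d$, then $A$ is invertible at each zero, and the point is a node.
Finally, $Y$ is connected and normal, hence irreducible.
\end{proof}

In dimension four, resolving several nodes with one divisor always
raises $b_4$.

\begin{prop}\label{cost}
Let $Y$ be a projective fourfold whose singular locus consists of
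$k\ge2$ nodes, and let $\widetilde Y$ be the blowup of the nodes. If
$g:W\to Y$ is a resolution with exactly one exceptional divisor, then
$b_4(W)>b_4(\widetilde Y)$.
\end{prop}

\begin{proof}
Let $F$ be the exceptional divisor. Put $Z=g(F)$ and write
$K_W=g^*K_Y+aF$. By Lemma \ref{pure}, $\Exc(g)=F$ and $Z$ contains all
the nodes. As $Z$ is irreducible and $k\ge2$, it has dimension $1$ or
$2$. Its generic point is smooth on $Y$, so $a\ge3-\dim Z$.

Let $p$ be a node and let $Q\subset\widetilde Y$ be the quadric over it.
The valuations of $Q$ and $F$ are different, so the center of $Q$ on $W$
has codimension $\gamma\ge2$. This center lies in $g^{-1}(p)\subset F$.
By $(\dagger)$,
$$2=a(Q,Y)\ \ge\ (\gamma-1)+(3-\dim Z).$$
It follows that $\dim Z=2$ and $\gamma=2$. In particular, the fiber over
every node has dimension two. A smooth quadric threefold has $b_4=1$, so
Lemma \ref{b4} gives
$$b_4(W)\ge ib_4(Y)+1+k=b_4(\widetilde Y)+1.$$
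\end{proof}

\begin{cor}\label{nodal}
Let $Y$ be as in Proposition \ref{cost}, and suppose that its nodes lie
on a smooth irreducible projective surface $S\subset Y$. Then $Y$ has no
B-minimal resolution.
\end{cor}

\begin{proof}
By Lemmas \ref{pure}, \ref{b23} and \ref{one}, a B-minimal resolution
has exactly one exceptional divisor. By Proposition \ref{cost}, it then
fails to minimize $b_4$.
\end{proof}

\begin{rem}
Lemma \ref{exist} applies to $M=\bP^5$ and $L=\cO(3)$, with $S$ a plane
and $\Sigma$ a pair of points. Hence there is a cubic fourfold with two
nodes which has no B-minimal resolution.
\end{rem}

\section{resolution of a terminal double point}

We now study the singularity $(\ast)$. Put
$$\sigma_2=y_1^2+y_2^2+y_3^2,\qquad\sigma_3=y_1^3+y_2^3+y_3^3,$$
and give $(x,y_1,y_2,y_3,u)$ the weights $(2,1,1,1,1)$. The equation is
$\varphi_4+y_1^6=0$, where
$$\varphi_4=x^2+x\sigma_2+u(\sigma_3+u^3)$$
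has weight $4$. Let $P\in X$ be this germ, and let $\pi:Y\to X$ be the
weighted blowup with these weights. Its exceptional divisor
$$E=(\varphi_4=0)\subset\bP(2,1,1,1,1)$$
contains the plane $S=(x=u=0)$.

\begin{lem}\label{wbl}
Keep the notation as above.
\begin{enumerate}
\item $E$ is a prime divisor, birational to a smooth cubic threefold.
\item $\Sing(Y)$ consists of six nodes, and they lie on $S$.
\item $P\in X$ is an isolated terminal singularity, and $a(E,X)=1$.
\end{enumerate}
\end{lem}

\begin{proof}
The substitution $x=uw$ identifies $E\cap(u\ne0)$ with the open subset
$(u\ne0)$ of the cubic
$$T=(uw^2+w\sigma_2+\sigma_3+u^3=0)\subset\bP^4.$$
At a singular point of $T$ one has
$$y_i(2w+3y_i)=0,\qquad w^2+3u^2=0,\qquad 2uw+\sigma_2=0.$$
If $w=0$, then all the coordinates vanish. If $w=1$, then the $y_i$ are
real and $u$ is not, which contradicts the last equation. Hence $T$ is
smooth. As $E\cap(u=0)$ is a surface, (1) follows.

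The only singular point of the weighted blowup of $\bC^5$ is
$(1:0:0:0:0)$, and it is not on $E$. Thus $E$ is Cartier on $Y$, and $Y$
is smooth at every smooth point of $E$ (cf. \cite[Lemma 2.1]{JAC}). At a
singular point of $E$ we have $u=0$ by the above, and
$$2x+\sigma_2=0,\qquad xy_1=xy_2=xy_3=0,\qquad\sigma_3=0.$$
These equations force $x=0$. Hence
$\Sing(E)=(\sigma_2=\sigma_3=0)\subset S$.

The gradients of $\sigma_2$ and $\sigma_3$ are proportional only where
all the nonzero $y_i$ are equal, and $\sigma_2\ne0$ there. So the conic
and the cubic meet transversally, in six points. None of them has
$y_1=0$, because $y_2^2+y_3^2$ and $y_2^3+y_3^3$ have no common factor.
We may therefore work in the chart
$$(x,t,y_2,y_3,u)\mapsto(t^2x,\,t,\,ty_2,\,ty_3,\,tu).$$
There $Y$ is defined by
$$x(x+\sigma_2)+u(\sigma_3+u^3)+t^2=0,$$
with $\sigma_2,\sigma_3$ evaluated at $(1,y_2,y_3)$. At each of the six
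points, the functions $x$, $x+\sigma_2$, $u$, $\sigma_3+u^3$, $t$ are
local coordinates. Hence these points are nodes of $Y$. Since nodes are
isolated, $Y$ has no other singular point near $E$. This proves (2), and
shows that $P$ is isolated.

Finally, $a(E,X)=(2+1+1+1+1)-4-1=1$. Since $Y$ is terminal and
$K_Y=\pi^*K_X+E$, the point $P$ is terminal.
\end{proof}

\begin{rem}\label{global}
Let $M$ be a smooth projective fivefold with distinct points
$P_1,\dots,P_N$. Then there is a hypersurface in $M$ which has the
singularity $(\ast)$ at each $P_i$ and is smooth elsewhere. Indeed, an
isolated hypersurface singularity is determined by a finite jet of its
equation. By Bertini's theorem, it suffices to take a general section of
a sufficiently ample line bundle with these jets at the $P_i$.
\end{rem}

From now on $X$ is a projective fourfold whose only singular point $P$
is analytically isomorphic to $(\ast)$. The weighted blowup is the
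blowup of an ideal of finite colength, so $Y$ is a projective variety.
We put
$$W_1=\Bl_SY,\qquad W_2=\Bl_{\Sing(Y)}Y.$$
By Lemmas \ref{one} and \ref{wbl}, these are strict resolutions of $X$,
with $e(W_1)=2$ and $e(W_2)=7$.

\begin{thm}\label{local}
If $W\to X$ is a resolution with $b_2(W)\le b_2(W_1)$, then
$b_4(W)>b_4(W_2)$.
\end{thm}

\begin{proof}
By Lemma \ref{b23}, the hypothesis means that $e(W)\le2$. We may assume
that $f:W\to X$ has the smallest $b_4$ among such resolutions. Since $X$
is factorial and terminal, every exceptional divisor has discrepancy at
least $1$.

\noindent
{\bf Claim.} $f$ has exactly two exceptional divisors. One is the
birational transform $E_W$ of $E$, and the other one, $F$, satisfies
$P\in f(F)$.

Suppose that the center of $E$ on $W$ has codimension at least two. It
lies in $f^{-1}(P)$, hence in an exceptional divisor by Lemma
\ref{pure}. Then $(\dagger)$ gives $a(E,X)\ge2$, a contradiction. So
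$E_W$ exists. If it were the only exceptional divisor over some
neighborhood of $P$, then $W$ would be isomorphic to $Y$ over that
neighborhood by Lemma \ref{pure}(2). This is impossible because $Y$ is
singular. The Claim follows.

By the negativity lemma, $K_W$ is not $f$-nef. Let $g:W\to Z$ be the
contraction of a $K_W$-negative extremal ray over $X$, and let
$h:Z\to X$ be the induced morphism.

\noindent
{\bf Case 1.} $g$ is small.\\
By Lemma \ref{flip}, the flip is a resolution of $X$ with two
exceptional divisors and smaller $b_4$. This contradicts the choice of
$W$.

\noindent
{\bf Case 2.} $g$ contracts $E_W$.\\
The only exceptional divisor of $h$ is $F_Z=g(F)$, which is
$\bQ$-Cartier. By the Claim it meets $h^{-1}(P)$, so it contains
$h^{-1}(P)$ by Lemma \ref{pure}(1). In particular $\ord_E(F_Z)>0$. From
$$1=a(E,X)=a(E,Z)+a(F,X)\ord_E(F_Z)$$
we get $a(E,Z)<1$. By Lemmas \ref{small} and \ref{wbl}, the smooth cubic
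threefold $T$ is birational to $\bP^2\times C$. Since $q(T)=0$, the
curve $C$ is rational, and hence so is $T$. This contradicts the theorem
of Clemens and Griffiths \cite{CG}.

\noindent
{\bf Case 3.} $g$ contracts $F$.\\
The only exceptional divisor of $h$ is the birational transform of $E$.
Hence $Z\cong Y$ by Lemma \ref{pure}(2). Now $g$ is a resolution of $Y$
with one exceptional divisor, and Proposition \ref{cost} gives
$b_4(W)>b_4(W_2)$.
\end{proof}

\begin{cor}\label{many}
For every $N\ge1$ there is a terminal projective fourfold such that the
set of vectors $(b_2,b_3,b_4)$ of its resolutions has at least $N+1$
minimal elements for the componentwise order.
\end{cor}

\begin{proof}
By Remark \ref{global}, an abelian fivefold contains a hypersurface $X'$
whose singular locus consists of $N$ points of type $(\ast)$. Call a
resolution {\it admissible} if all of its exceptional divisors have
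$q=0$. The constructions of $W_1$ and $W_2$ give admissible resolutions.
So, by Lemma \ref{b23}, the admissible resolutions of $X'$ are exactly
those which minimize $b_3$.

A divisor with $q=0$ has no nonconstant map to an abelian variety. By
Lemma \ref{pure}(1), an admissible resolution of $X'$ is therefore the
blowup of an ideal of finite colength. Consider the ideals of finite
colength on the germ $(\ast)$ whose blowup is smooth and admissible. To
each we attach the number of its exceptional divisors and the number
$b_4$ of its exceptional fiber. Let $\Lambda\subset\bZ_{\ge0}^2$ be the
set of these pairs.

By Lemmas \ref{b23} and \ref{b4}(1), up to a fixed vector, the pair
$(b_2,b_4)$ of an admissible resolution of $X'$ is a sum of $N$ elements
of $\Lambda$ and a nonnegative vector coming from smooth points. Every
sum of $N$ elements of $\Lambda$ occurs, since the ideals can be chosen
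independently at the $N$ points.

By Theorem \ref{local}, $\Lambda$ has no least element. Hence the convex
hull of $\Lambda+\bR_{\ge0}^2$ has a bounded edge. In other words, some
linear form with positive coefficients attains its minimum on $\Lambda$
at two points $v\ne v'$. The sums $jv+(N-j)v'$, for $0\le j\le N$, give
the required minimal elements.
\end{proof}

\section{resolution in higher dimensions}

In arbitrary dimension we compare $b_2$ with $b_3$.

\begin{prop}\label{abelian}
Let $S\subset Y$ be as in Lemma \ref{one}, and let $k\ge 2$ be the
number of nodes of $Y$. Suppose that there is a morphism $Y\to A$ to a
simple abelian variety which is injective on $\Sing(Y)$. Put
$W_1=\Bl_SY$ and $W_2=\Bl_{\Sing(Y)}Y$. Then every resolution $W\to Y$
satisfies
$$b_2(W)\ge b_2(W_1)+k-1\quad\text{or}\quad
b_3(W)\ge b_3(W_2)+2\dim A.$$
\end{prop}

\begin{proof}
We have $e(W_1)=1$. If $e(W)\ge k$, the first inequality follows from
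Lemma \ref{b23}.

Suppose that $e(W)<k$. By Lemma \ref{pure}, every node lies in the image
of an exceptional divisor. Hence the image of some exceptional divisor
$F$ contains two nodes, and $F\to A$ is not constant. As $A$ is simple,
the Albanese variety of a smooth model of $F$ maps onto $A$. Thus
$q(F)\ge\dim A$. The exceptional divisors of $W_2$ are quadrics, so
Lemma \ref{b23} gives the second inequality.
\end{proof}

\begin{thm}\label{higher}
Part (2) of the Main Theorem holds.
\end{thm}

\begin{proof}
Let $d$ and $c$ be as in Section 3, and fix a simple abelian variety $A$
of dimension at least $\max\{n+2,N\}$. In each case below we choose a
smooth projective $(n+1)$-fold $M$, a smooth irreducible $d$-fold
$S\subset M$, and a morphism $M\to A$ which is injective on $S$. Lemma
\ref{exist}, with $L$ sufficiently ample, then gives a hypersurface
$Y\supset S$ with at least $N+1$ nodes, all on $S$, and no other
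singularity. Let $W_1,W_2$ be as in Proposition \ref{abelian}. Every
resolution of $Y$ satisfies one of the two required inequalities.

\noindent
{\bf Case 1.} Condition (a).\\
Let $S\subset M\subset A$ be smooth complete intersections of ample
divisors, and take $X=Y$. Then $K_X$ is ample by adjunction. A rational
map from a smooth variety to an abelian variety is a morphism. Hence
every smooth projective variety birational to $X$ is a resolution of
$X$.

\noindent
{\bf Case 2.} Condition (b).\\
Let $S\subset A$ be a smooth complete intersection of dimension $d$, and
let $H$ be a very ample line bundle on $S$. Put
$$M=\bP_S(\cO_S\oplus H^{\oplus c}),$$
and identify $S$ with the section given by the quotient $\cO_S$. The
morphism $M\to A$ is the projection to $S$.

The bundle $\cO_M(1)$ defines a morphism $\rho$ from $M$ onto the
projective cone $V$ over the Segre image of $S\times\bP^{c-1}$. It
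contracts $S$ to the vertex and maps $M\setminus S$ isomorphically onto
the complement of the vertex. Moreover, $M\to V\times A$ is a closed
embedding. Let $X$ be the normalization of $\rho(Y)$. Then $Y\to X$
contracts $S$ to a point $P$ and is an isomorphism elsewhere. Thus
$X\setminus\{P\}$ is smooth. Since $S$ is not a divisor on $Y$, the
point $P$ is singular by Lemma \ref{pure}(1). Therefore $W_1$ and $W_2$
are strict resolutions of $X$.

Let $W\to X$ be any resolution. The rational map $W\dashrightarrow A$ is
a morphism. Together with $W\to V$, it gives a birational morphism
$W\to Y\subset V\times A$. So $W$ is a resolution of $Y$, and it
satisfies one of the two inequalities.
\end{proof}

\begin{proof}[Proof of Main Theorem]
Part (1) is Lemma \ref{wbl} together with Theorem \ref{local}, and such
fourfolds exist by Remark \ref{global}. Part (2) is Theorem
\ref{higher}. Since nodes are terminal, (2)(a) gives the first
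assertion.
\end{proof}

\end{document}
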